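# First-order transitions between uniform, cellular and roll cloud regimes in a stochastic Swift-Hohenberg model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stochastic Swift-Hohenberg equation was proposed by Monroy and Naumis as a model of cells and rolls in shallow cloud fields, on the basis of simulations. Here it is proved that these patterns are true phases of the model, at fixed nonzero noise and in arbitrarily large domains. The equation is taken near onset and with weak noise, using a second-order finite-difference scheme whose weak anisotropy selects six wave vectors. As the moisture source increases, the field undergoes four first-order transitions: from a uniform state to cells, rolls, inverted cells and a second uniform state. The transition points, the jumps in mean moisture and the cloud area fraction are obtained to leading order. Rolls keep one orientation over the whole domain. Closed cells, separated by a connected network of clear air, occur with cloud fractions approaching 3/4. The patterned phases have soft modes and the model lacks reflection positivity, so the usual contour methods do not apply. Domain walls are instead bounded by cutting them out and covering the gaps with independent copies of the field.

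## I. Introduction

Marine stratocumulus reflect a large part of the sunlight that reaches them. The amount depends on whether they are arranged as closed cells, open cells or rolls [1]. It is therefore important to know whether a small change in the moisture supply can change the arrangement abruptly.

Stechmann and Hottovy described these regimes with a linear stochastic equation [2]. Its field is Gaussian, so its cloud fraction varies smoothly. Craig and Mack studied a bistable moisture feedback [3]. Monroy and Naumis combined feedback and noise, obtaining stochastic Ginzburg-Landau and Swift-Hohenberg equations, and found cells and rolls in simulations of the latter [4]. More recently, Chekroun, Koren and Liu obtained further cloud patterns from a deterministic oscillatory model [5]. These works do not determine whether cells and rolls are distinct stationary phases of a large noisy field.

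Without noise, the competition between hexagons and rolls is classical in the one-mode approximation [6,7]. Noise can change the picture: it alters the onset [8] and destroys the positional order of rolls in two dimensions [9,10]. These conclusions rest on approximate theories and simulations. The rigorous work known to us controls amplitude equations on finite scales of length and time [11], or identifies striped and hexagonal ground states of related energies without noise [12,13].

There are two standard ways to prove a first-order transition in the presence of noise. Pirogov-Sinai theory and its extensions [14–16] need isolated ground states, or reference states with rapidly decaying correlations. A pattern that can slide at almost no cost provides neither. Transitions with soft modes have been proved by reflection positivity [17,18], which the Swift-Hohenberg operator lacks.

In this paper we give a contour argument that needs neither property, and use it to obtain the phase diagram of the discretized cloud model. To our knowledge, this is the first proof of transitions between uniform, hexagonal and roll phases of a Swift-Hohenberg model at fixed noise in the thermodynamic limit. The argument borrows Matheron's dead-leaves construction [19] and the chain-rule idea behind Shearer's entropy inequality [20]. Entropy inequalities have been used before to prove order in discrete models [21].

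Section II recalls why diffusion alone cannot select a cell size. Section III defines the model, Sec. IV gives its phase diagram and Sec. V concludes. The contour bound is proved in the Supplemental Material.

## II. The linear and Ginzburg-Landau stochastic models

Let $q$ be the column moisture measured from saturation, so that a site is cloudy when $q>0$. The linear and Ginzburg-Landau models both have the form

$$\frac{\partial q}{\partial t}=b\nabla^2q-V'(q)+D\dot W, \tag{1}$$

with $V$ a confining polynomial. Reference [4] reported spectral peaks at $k\ne0$ for Eq. (1), and left open whether they are stationary, metastable or numerical. A standard transfer-matrix argument (see, e.g., Ref. [22]) excludes the first possibility.

On a periodic $L\times L$ square mesh, neighboring mesh lines are coupled by a Gaussian kernel. The transfer operator therefore has nonnegative eigenvalues. At fixed $k_y$, the correlation of $q$, or of the cloud mask, at separation $x$ is then a positive combination of terms $\rho^x+\rho^{L-x}$ with $0\le\rho\le1$. Terms with $\rho=1$ contribute only at $k_x=0$, and the others transform into

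$$\frac{(1-\rho^L)(1-\rho^2)}{1-2\rho\cos k_x+\rho^2}. \tag{2}$$

Thus the mean stationary power spectrum is nonincreasing in $|k_x|$, and likewise in $|k_y|$, for every $V$. A stationary peak requires a different transport operator.

## III. Stochastic Swift-Hohenberg model on a mesh

### A. Discretization and stationary state

The equation proposed in Ref. [4] is

$$\frac{\partial q}{\partial t}=\left[\epsilon-(k_c^2+\nabla^2)^2\right]q+Gq^2-Kq^3+F+D\dot W. \tag{3}$$

We use hexagonal atmospheric columns, each with its own white noise. Their centers are $\mathbf x=h(x_1\mathbf e_1+x_2\mathbf e_2)$, with $x_1,x_2$ integers modulo $L$. The unit vectors satisfy $\mathbf e_1+\mathbf e_2+\mathbf e_3=0$. Let $d_j$ be the forward difference quotient along $\mathbf e_j$. We replace $(k_c^2+\nabla^2)^2$ by

$$\Omega=\mathcal L_1^{T}\mathcal L_1+\mathcal L_2^{T}\mathcal L_2,\qquad \mathcal L_1=k_c^2-\tfrac23\sum_jd_j^{T}d_j,\qquad \mathcal L_2=\sqrt\alpha\,h\,d_1d_2d_3. \tag{4}$$

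This is a 19-point scheme with error $O(h^2)$. **We fix $\alpha>0$**, which may be arbitrarily small.

Choose units with $h=K=1$, and assume $0<k_c^2<8/3$. Define $\kappa\in(0,\pi/2)$ by $\cos\kappa=1-3k_c^2/8$. The symbol of $\Omega$ vanishes at six vectors $\pm\mathbf k_j$, where

$$\mathbf k_1\cdot\mathbf x=\kappa x_2,\qquad \mathbf k_2\cdot\mathbf x=-\kappa x_1,\qquad \mathbf k_3=-\mathbf k_1-\mathbf k_2 .$$

Near onset, we introduce parameters $\delta,g,y$ and a rescaled field $v$:

$$\begin{gathered}\delta^2=\epsilon+G^2/3,\qquad G=3\delta g,\qquad q=\delta(g+y+v),\\ F=(k_c^4-\epsilon)G/3-2G^3/27+k_c^4\delta y-\delta^3(y-y^3).\end{gathered} \tag{5}$$

For small $\delta>0$, $F$ increases with $y$, so $y$ measures the moisture source. Equation (3) is a gradient system. Its stationary density is proportional to $e^{-\mathcal E/T}$, where $T=D^2/2\delta^4$ and

$$\mathcal E=\sum_{\mathbf x}\left[\frac{v\,\Omega v}{2\delta^2}+P(v)\right],\qquad P(v)=-\frac\mu2v^2+yv^3+\frac{v^4}4,\qquad \mu=1-3y^2. \tag{6}$$

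Brackets $\langle\cdot\rangle$ denote averages in this state. Notice that $g$ enters only through the cloud threshold, $v>-(g+y)$.

### B. Ideal patterns

For $A\in\mathbb C^3$, let $u_A(\mathbf x)=\sum_jA_je^{i\mathbf k_j\cdot\mathbf x}+\text{c.c.}$ Since $\kappa<\pi/2$, no sum of at most four vectors $\pm\mathbf k_j$ is a nonzero reciprocal lattice vector. The spatial mean of $P(u_A)$ is therefore the usual amplitude potential,

$$U(A)=-\mu|A|^2+3|A|^4-\tfrac32\sum_j|A_j|^4+12y\,\mathrm{Re}(A_1A_2A_3). \tag{7}$$

Its minimizers are well known [6,7] and are checked in Supplement A. They change at $|y|=y_1$ and $|y|=y_2$, with

$$y_1=\sqrt{15/37}\approx0.637,\qquad y_2=\sqrt{5/(57+18\sqrt6)}\approx0.222. \tag{8}$$

We call each connected set of minimizers a *class*. The classes are:

- **Uniform**, for $|y|\ge y_1$. Here $A=0$.
- **Cells**, for $y_2\le|y|\le y_1$. Here $yA_1A_2A_3<0$ and every $|A_j|$ equals $A_H=(|y|+\sqrt{5/3-4y^2})/5$.
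- **Rolls**, for $|y|\le y_2$. One $|A_j|$ equals $\sqrt{\mu/3}$ and the others vanish, which gives three classes.

Each class is a single orbit of $A_j\to A_je^{i\theta_j}$ with $\sum_j\theta_j=0$. Let $U_*(y)=\min U$. Its slope along class $a$ is the spatial mean $X_a$ of $3yu_A^2+u_A^3$:

$$X_{\rm uniform}=0,\qquad X_{\rm cells}=18yA_H^2-12\,\mathrm{sgn}(y)A_H^3,\qquad X_{\rm rolls}=2y\mu. \tag{9}$$

The slope drops by $j_1=32y_1/75\approx0.272$ at $\pm y_1$, and by $j_2\approx0.333$ at $\pm y_2$.

These kinks do not by themselves imply transitions at $D>0$. A mosaic of large domains of different classes has a very small excess energy per site, and its entropy could round them. We now show that this does not happen.

## IV. Phase transitions diagram

### A. Cloud regimes are pure phases

Divide the mesh into *blocks* of $\ell\times\ell$ sites, where $\ell=\lceil1/\delta\rceil$, and set $M=L/\ell$.

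**Result 1.** *Fix $y_0\in[-1,1]$ and $\eta>0$. There is $\delta_0>0$ with the following property. Suppose that*

$$\delta<\delta_0,\qquad 0<T\ln(1/\delta)<\delta_0,\qquad |y-y_0|<\delta_0, \tag{10}$$

*and let $L$ be any sufficiently large multiple of a suitable integer, independent of $y$ and $T$. Then, with probability at least $1-\eta$, a single class of $y_0$ occupies a fraction at least $1-\eta$ of all blocks. This means that each of these blocks satisfies $\ell^{-2}\sum|v-u_A|^4\le\eta$ for some $A$ in that class.*

The noise is held fixed as $L\to\infty$, and $y_0$ may be a transition point. The phases of $A$ may vary from block to block, so no positional order is asserted. For $|y_0|<y_2$, the rolls choose one direction throughout the domain. The three directions are equivalent under rotation of the mesh, so this symmetry is spontaneously broken.

Result 1 follows from a bound on domain walls. Call a block *bad* if the excess energy around it exceeds a small threshold. Call a connected component of bad blocks a *contour*. We prove that there are constants $c,N$ such that

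$$\big\langle\text{number of blocks in contours of size}\ge n\big\rangle\le M^2e^{-cn\ell^2/T}+1 \tag{11}$$

for $N\le n\le M/4$.

The idea is to remove a neighborhood of the large contours and keep the regions belonging to one class. The gaps are then covered with regions of the same class, taken from independent copies of the field. Two patterns of one class can be joined cheaply by inserting widely spaced dislocations. Hence the kept regions cannot have a free energy much below the equilibrium one. The energy of the contours must then be paid for by the entropy of their positions and shapes, which gives Eq. (11). Supplements B–E contain the proof.

Result 1 also determines the cloud area fraction (CAF). Let $J=\cos\theta_1+\cos\theta_2+\cos(\theta_1+\theta_2)$, and let $\mathcal N(s)$ be the probability that $J>s$ for independent uniform angles. If $\kappa/\pi$ is irrational, the mesh samples these angles uniformly. Up to an error that vanishes with $\eta$ and $\delta_0$,

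$$\mathrm{CAF}=\begin{cases}\frac12[1+\mathrm{sgn}(g+y)]&\text{uniform, } g+y\neq0,\\ \mathcal N\big(-(g+y)/2A_H\big)&\text{cells, }y<0,\\ \frac12+\frac1\pi\arcsin\dfrac{g+y}{2\sqrt{\mu/3}}&\text{rolls},\\ 1-\mathcal N\big((g+y)/2A_H\big)&\text{cells, }y>0.\end{cases} \tag{12}$$

The right side is evaluated at $y_0$, with the argument of the arcsine truncated to $[-1,1]$.

### B. First-order transitions

Let $\psi_L(y)=-TL^{-2}\ln\int e^{-\mathcal E/T}dv$. The limit $\psi=\lim_{L\to\infty}\psi_L$ exists, as it does for finite-range superstable lattice systems in general [23].

**Result 2.** *Given $\eta>0$, let $\delta$ and $T\ln(1/\delta)>0$ be small enough. Then $\psi$ has a kink within $\eta$ of each of the four points $\pm y_1,\pm y_2$. The drop in $\psi'$ near $\pm y_i$ differs from $j_i$ by at most $\eta$. No other jump of $\psi'$ in $(-1,1)$ exceeds $\eta$.*

We use a forbidden-gap argument in the spirit of Ref. [24]. With $X=L^{-2}\sum(3yv^2+v^3)$, differentiation gives

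$$\psi_L'=\langle X\rangle,\qquad \psi_L''=3\langle v^2\rangle-\frac{L^2}{T}\mathrm{Var}X. \tag{13}$$

Supplement B shows that $\langle v^4\rangle$ is bounded and that $\psi$ is uniformly close to $U_*$. Thus $\psi_L''\le C$, so $\psi'-Cy$ is nonincreasing and $\psi_L'\to\psi'$ almost everywhere. Integrating Eq. (13) gives $\int_{-1}^1\mathrm{Var}X\,dy=O(L^{-2})$. This is summable in $L$, so $\mathrm{Var}X\to0$ for almost every $y$.

Fix a small $\eta'>0$. By Result 1, $X$ is close in mean to $X_a$, where $a$ is the dominant class. The exceptional blocks contribute negligibly, by Eqs. (S2) and (S4). Since the variance vanishes, $\psi'(y)$ lies within $\eta'$ of one of the values $X_a$, for almost every $y$ in a window around $y_0$. The window is independent of $\delta$ and $T$, and we take it shorter than $\eta'/C$.

At a transition point there are two such values. Uniform convergence to $U_*$, together with $\psi''\le C$, forces $\psi'$ to be near the upper value at the left of the window and near the lower value at the right. Intermediate values are excluded, and $\psi'-Cy$ is monotone. Therefore $\psi'$ crosses the gap in exactly one jump. At any other $y_0$ there is a single value $X_a$. Covering $[-1,1]$ by finitely many windows proves Result 2.

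The free energy of $q$ equals $\delta^4\psi$ plus a smooth function, and its derivative in $F$ is $-\langle q\rangle$. The mean moisture therefore jumps upward by

$$\Delta\langle q\rangle\simeq j_i\,\delta^3/k_c^4 .$$

The cloud fraction can change by a much larger amount. For example, with $G=0$, Eq. (12) gives a jump near $-y_1$ from almost clear sky to $\mathrm{CAF}\simeq\mathcal N(15/8)>0$.

### C. Closed and open cells

A closed-cell field is mostly cloudy, yet its clouds are isolated and its clear air is connected. The model has such a phase.

**Result 3.** *Let $-y_1<y_0<-y_2$, and choose $g$ so that $s=-(g+y_0)/2A_H$ lies in $(-1+\kappa,3)$. For small enough $\delta_0$, under the conditions of Result 1, the following hold with probability at least $1-\eta$:*

1. *One connected cluster of clear sites meets a fraction at least $1-\eta$ of the blocks.*
2. *All but a fraction $\eta$ of the sites are clear, or belong to clouds contained in a rhombus of side $2\pi/\kappa+1$.*

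The ideal pattern is $2A_HJ$, with $\theta_1=\kappa x_2+\text{const}$ and $\theta_2=-\kappa x_1+\text{const}$. We have

$$J+1=4\cos\frac{\theta_1}2\cos\frac{\theta_2}2\cos\frac{\theta_1+\theta_2}2. \tag{14}$$

Each period contains a mesh line with $|\theta_1-\pi|\le\kappa/2$. On it $J\le-1+\kappa<s$, so the whole line is clear by a fixed margin. The same holds for $\theta_2$.

Now take the $3\times3$ square of blocks around a block that is not bad. By Supplement B, $v$ is uniformly close to an ideal pattern along all but a small fraction of the mesh lines crossing this square. Almost all the clear lines thus survive. A cloud cannot cross them, which gives the second statement.

Surviving lines through adjacent blocks intersect. By Supplements C and E, almost all blocks are joined by paths that avoid bad blocks. This gives the first statement.

For $\theta_1,\theta_2\in(-\pi,\pi)$, Eq. (14) is positive exactly when $|\theta_1+\theta_2|<\pi$. Hence $\mathcal N(-1)=3/4$. On a fine mesh, Eq. (12) then gives closed cells with a cloud fraction arbitrarily close to $3/4$. The symmetry $(q,G,F)\to(-q,-G,-F)$ gives open cells, whose connected cloud network covers close to $1/4$ of the sky.

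### D. Square mesh

Results 1 and 2 use only three properties of Eq. (4): the operators have finite range, they have exactly six simple common zeros forming a resonant triad, and there are no further resonances up to fourth order. For small $k_c$, these also hold on a square mesh with

$$\mathcal L_1=k_c^2-d_1^Td_1-d_2^Td_2,\qquad \mathcal L_2=\sqrt\alpha\,d_2\,(2-2\cos\kappa_2-d_2^Td_2).$$

Here $\cos2\kappa_1=1-k_c^2/2$ and $\cos\kappa_2=1+\cos2\kappa_1-\cos\kappa_1$. The zeros are $(\pm2\kappa_1,0)$ and $(\pm\kappa_1,\pm\kappa_2)$. The four transitions therefore occur on this mesh as well, although the roll directions are no longer all equivalent.

## V. Conclusions

The cells and rolls seen numerically by Monroy and Naumis are thermodynamic phases of a discretized stochastic Swift-Hohenberg equation. They are separated from each other, and from the uniform states, by first-order transitions that survive noise in an infinite domain. The model also reproduces the connectivity of closed and open cells.

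The result has three limitations. It requires $\alpha>0$, so the exactly isotropic equation, with its continuum of orientations, remains open. The constant $\delta_0$ depends on the mesh and is not explicit, so we do not claim that the parameters simulated in Ref. [4] satisfy Eq. (10). Finally, no comparison with satellite data has been made.

## SUPPLEMENTAL MATERIAL

### A. Minima of the amplitude potential

Put $r_j=|A_j|$ and $\gamma=2|y|$. Optimizing the phases turns the cubic term of Eq. (7) into $-6\gamma r_1r_2r_3$. At fixed $r_3$ and $r_1^2+r_2^2$, the potential depends on $t=r_1r_2$ through $3t^2-6\gamma r_3t$. A minimizer thus satisfies

$$r_1r_2=\min\{\gamma r_3,(r_1^2+r_2^2)/2\},$$

together with the permuted relations. If one $r_j$ vanishes, this gives rolls or $A=0$.

Otherwise, either all $r_j$ are equal or, after relabeling, $r_1=\gamma$ and $r_2=r_3<\gamma$. At a critical point of the latter type, the Hessian in the variables $(r_1,r_2^2)$ has determinant $108(r_2^2-\gamma^2)<0$. Such a point is not a minimum.

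For equal moduli, $\mu=15A_H^2-6|y|A_H$ and $U_{\rm cells}=A_H^3(6|y|-45A_H/2)$. For $\mu>0$ we have $U_{\rm rolls}=-\mu^2/6$, so

$$U_{\rm cells}-U_{\rm rolls}=A_H^2(15A_H^2-24|y|A_H+6y^2).$$

Cells are therefore optimal for $4/15\le A_H/|y|\le(4+\sqrt6)/5$. The ratio $A_H/|y|$ decreases with $|y|$, and the two endpoints give Eq. (8).

### B. Block energies

From now on, $U$, $U_*$ and the classes refer to $y_0$. The symbol $o(1)$ denotes a quantity that vanishes with $\delta_0$ in Eq. (10), for large $L$. Constants $\eta_0,b,W,N,\beta$ will be fixed in this order, all before $\delta_0$. A constant $C$ may depend on $k_c,\alpha,y_0,\eta_0$, and any other dependence is shown by a subscript.

We use the maximum norm in $(x_1,x_2)$, so mesh rhombi are called squares. For a square $Q$ of blocks, $Q^+$ is its enlargement by one layer of blocks.

**Local amplitudes.** The symbols of $\mathcal L_1,\mathcal L_2$ are Laurent polynomials in the shifts $z_1,z_2$, with $z_3=1/(z_1z_2)$. The second vanishes only if some $z_j=1$. The first then forces the other two to be $e^{\pm i\kappa}$. So there are exactly six common complex zeros.

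These zeros are simple. At a zero with $z_1=1$, for example, $\partial_{z_2}\mathcal L_2=0$ while $\partial_{z_1}\mathcal L_2$ and $\partial_{z_2}\mathcal L_1$ are nonzero. By the Nullstellensatz, every Laurent polynomial vanishing at the six points belongs to the ideal generated by $\mathcal L_1,\mathcal L_2$.

Choose a polynomial $\pi_j$ equal to 1 at $\mathbf k_j$ and to 0 at the other five zeros. Let $\bar\pi_j$ have the conjugate coefficients. Then $1-\sum_j(\pi_j+\bar\pi_j)$ and $(e^{-i\mathbf k_j\cdot\mathbf e_l}z_l-1)\pi_j$ belong to the ideal. The local amplitudes $\mathcal A_j(\mathbf x)=e^{-i\mathbf k_j\cdot\mathbf x}(\pi_jv)(\mathbf x)$ therefore satisfy

$$|v(\mathbf x)-u_{\mathcal A(\mathbf x)}(\mathbf x)|^2+\sum_l|d_l\mathcal A(\mathbf x)|^2\le C\delta^2w(\mathbf x). \tag{S1}$$

Here $w(\mathbf x)$ is the average of $(|\mathcal L_1v|^2+|\mathcal L_2v|^2)/2\delta^2$ over a fixed, large enough neighborhood of $\mathbf x$. Note that $\mathcal E=\sum(w+P)$. Local statements refer to the periodic extension of $v$, and translations preserve each class.

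**Low energy forces an ideal pattern.** Define the energy of a block $B$ by

$$E(B)=\ell^{-2}\sum_{\mathbf x\in B}[w+P(v)-U_*]+\sigma,$$

and extend it additively to sets of blocks. We claim that $\sigma=o(1)$ can be chosen so that, for every field,

$$E(B)\ge0,\qquad \ell^{-2}\sum_B(w+v^4)\le C[1+E(B)]. \tag{S2}$$

We also claim that, for a square $Q$ with a fixed number of blocks,

$$\min_{A:\,U(A)=U_*}\ \ell^{-2}\sum_Q\big(w+|\mathcal A-A|^4+|v-u_A|^4\big)\to0\quad\text{as }E(Q),\delta_0\to0. \tag{S3}$$

The second inequality in Eq. (S2) follows from the quartic growth of $P$. For the other claims, take any sequence of fields with bounded $E(Q)$ and $\delta_0\to0$. Rescale lengths by $\ell$ and interpolate $\mathcal A$.

By Eq. (S1), the Dirichlet integral of $\mathcal A$ is bounded. Its $L^2$ norm on an interior square is controlled by that of $v$. The Poincaré and Rellich theorems give a subsequence converging in $L^4(Q)$ to some $\mathcal A_\infty$.

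Equation (S1) also bounds $\sum_Q|v-u_{\mathcal A}|^2$, so $\ell^{-2}\sum_Q|v-u_{\mathcal A}|^4\to0$. Approximating $\mathcal A_\infty$ by step functions and using Eq. (7), we obtain

$$\ell^{-2}\sum_Q[P(v)-U_*]\to\int_Q[U(\mathcal A_\infty)-U_*]\ge0.$$

This proves Eq. (S2). If $E(Q)\to0$, both this integral and $\lim\ell^{-2}\sum_Qw$ vanish. Then $\mathcal A_\infty$ is a constant minimizer, which proves Eq. (S3).

Along a mesh line crossing $Q$, the function $f=\mathcal A-A$ obeys

$$\max|f|^2\le C\Big(\ell^{-1}\sum|f|^2+\ell\sum|d_lf|^2\Big),$$

with $C$ depending on the size of $Q$. By Eqs. (S1) and (S3), the right side is small on average over parallel lines. The same equations make $|v-u_{\mathcal A}|$ small at every site. This is the uniform closeness used for Result 3.

**Free energy.** Put $\tau=T/\ell^2$. The stationary state minimizes $\mathcal F=\langle E_{\rm total}\rangle-\tau\mathcal S$ over all probability densities, where $\mathcal S$ is the differential entropy. Denote the minimum by $\mathcal F_*$.

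Choose wave vectors $\mathbf k_j^L=\mathbf k_j+O(1/L)$ that are allowed by periodicity and sum to zero. As a trial state, take an ideal pattern built with them, plus independent uniform noise in $[-\delta^2,\delta^2]$ at every site. Its energy per block is $o(1)$. Its entropy term per block is $T|\ln2\delta^2|=o(1)$. Thus $\mathcal F_*\le o(1)M^2$.

Conversely, the entropy of a real variable is at most its second moment plus 1. By Eq. (S2), $\tau\mathcal S\le CT(M^2+\langle E_{\rm total}\rangle)$. Hence

$$\mathcal F_*=o(1)M^2,\qquad\langle E(B)\rangle=o(1). \tag{S4}$$

In particular, $\psi_L=U_*+o(1)$ and $\langle v^4\rangle\le C$.

### C. Contours and their entropy

Distances are now measured in blocks. Two blocks are adjacent if they share a side or a corner.

A block $B$ is *good* if $E(B^+)\le\eta_0$, and bad otherwise. For small $\eta_0$, Eq. (S3) assigns a unique class to each good block. Distinct classes are a positive distance apart, so adjacent good blocks have the same class. For any set of $n$ bad blocks, these blocks and their neighbors have total energy at least $\eta_0n/9$.

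Fix $n_0$ with $N\le n_0\le M/4$. We shall *mark* all contours of size at least $n_0$, and some others of size at least $N$. Let $\Gamma$ be the union of the marked contours, and let $m=\langle|\Gamma|\rangle$. A *domain* is a component of the complement of $\Gamma$. A block is *shadowed* if it lies within distance $n$ of an unmarked contour of size $n$ in its own domain. Each such contour shadows at most $9n^2$ blocks.

**Labels.** All unshadowed blocks of a domain have the same class. To see this, join two of them by a path in the domain and take the first contour that the path meets. The blocks just before the first visit and just after the last visit lie on the outer boundary of that contour.

The outer boundary of a finite connected set is connected under our adjacency [25], and here it consists of good blocks. The torus causes no difficulty, since the contour has size below $M/4$. Reroute the path along this boundary and repeat. The result is a path of good blocks, so its ends have the same class.

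Give every block of the domain this class as its *label*. If all its blocks are shadowed, use a fixed default class. Let $Z$ denote $\Gamma$ together with all the labels, and let $H(Z)$ be its Shannon entropy.

**Choice of marking.** Call a random set of blocks *admissible* if it is determined by $Z$ through a rule that commutes with block translations. We construct a marking such that, for every admissible $Y$ and every $n\ge N$,

$$\langle\text{number of unmarked contours of size }n\text{ meeting }Y\rangle\le e^{-n}\langle|Y|\rangle, \tag{S5}$$

and such that, with $c=\eta_0/100$,

$$H(Z)\le(C+c/\tau)\,m+M^2e^{-cn_0/\tau}+C. \tag{S6}$$

Two coding facts are needed. First, a random subset $I$ of a known set $Y$ has entropy at most $\lambda\langle|I|\rangle+e^{-\lambda}|Y|$, for every $\lambda>0$. This is the Gibbs inequality for the weights $e^{-\lambda|I|}$. Second, once one block of a contour of size $n$ is given, its shape and the adjacent labels have at most $C^n$ possibilities.

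Start by marking the contours of size at least $n_0$. Specify one block in each, using $\lambda=cn_0/\tau$, and then specify the shapes and adjacent labels. If there are no such contours, specify the single label. This gives Eq. (S6).

If Eq. (S5) fails for some $Y$ and $n$, mark all the contours it counts, in every configuration. Let their mean number be $\nu>e^{-n}\langle|Y|\rangle$. Given the old $Z$, specifying a block of $Y$ in each costs at most $(n+1)\nu$, by taking $\lambda=n$. Shapes and adjacent labels cost at most $Cn\nu$. These data determine the new $Z$, because every changed domain touches a newly marked contour.

At this step $m$ increases by $n\nu$, so Eq. (S6) is preserved with a fixed constant. There are finitely many arrangements of bad blocks and classes, so the procedure ends. The final marking satisfies Eq. (S5) and commutes with block translations.

### D. Gluing independent copies

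Group the blocks into *tiles* of $W\times W$ blocks, where $W$ is large and odd. Let $N$ be a large multiple of $W$. For a radius $r\ge N$, let $R$ be the set of tiles whose central block lies within distance $r$ of $\Gamma$. These tiles are removed.

For each remaining tile $Q$, all blocks of $Q^+$ have the same label. Let $K_a$ be the set of remaining tiles with label $a$, and let $p_a=\Pr(Q\in K_a)$. Let $\partial R$ be the set of remaining tiles adjacent to $R$. A tile of $K_a$ with a neighbor outside $K_a$ belongs to $\partial R$.

**Free energy of a tile.** Order the sites. Let $h_{\mathbf x}(Z)$ be the conditional entropy of $v(\mathbf x)$, given all earlier sites, at the given value of $Z$. Put

$$\varphi_Q=\langle E(Q)\mid Z\rangle-\tau\sum_{\mathbf x\in Q}h_{\mathbf x}(Z),\qquad f_*=\mathcal F_*W^2/M^2.$$

Conditioning on $Z$ lowers the entropy by at most $H(Z)$. Therefore

$$\sum_Q\langle\varphi_Q-f_*\rangle\le\tau H(Z). \tag{S7}$$

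The second-moment bound on entropy, with Eqs. (S2) and (S4), gives

$$\varphi_Q-f_*\ge\tfrac12\langle E(Q)\mid Z\rangle-o(1). \tag{S8}$$

**The patchwork.** Fix a class $a$ with $p_a>0$, and take independent stationary fields $v^1,v^2,\dots$ On each tile $Q$, use the first copy $i(Q)$ for which $Q\in K_a$. Call $Q$ a *seam* if a neighboring tile uses a different copy.

We claim that the field can be modified on the seams so that the other tiles keep their energies, while each seam has energy at most

$$c_Q=C_0\ln W+C_0W\,\mathbf 1[\text{central block of }Q\text{ is shadowed}]+C_WE(Q^+). \tag{S9}$$

The right side is evaluated in copy $i(Q)$, and $C_0$ does not depend on $W$.

Fix $A^0$ in class $a$. Call a seam *regular* if its central block is unshadowed and $E(Q^+)\le\eta_1$, where $\eta_1$ is small depending on $W$. By Eq. (S3), the field on $Q^+$ is then close to

$$\sum_jA_j^0e^{i\mathbf k_j^L\cdot\mathbf x+i\theta_j(Q)}+\text{c.c.},\qquad \sum_j\theta_j(Q)=0,\quad|\theta_j(Q)|\le2\pi.$$

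On the other seams, put $\theta(Q)=0$.

Let $\zeta$ be the distance to the nearest tile corner. Let $\zeta'\le\zeta$ be the distance to the nearest corner or side shared by two seams. Define a field $u$ on the seams by the preceding formula, with $\theta(Q)$ replaced by

$$\Theta=\theta(Q)\,\zeta'/\max(\zeta,1).$$

This function vanishes on shared sides, so it is continuous. It obeys $|\nabla\Theta|\le C/\max(\zeta,1)$. The moduli and the sum of the phases are optimal everywhere. Thus the energy of $u$ in a tile is at most $C\int|\nabla\Theta|^2+C\le C\ln W$. Moreover, $\Theta=\theta(Q)$ within distance 4 of a tile that is not a seam, provided $\zeta\ge5$.

Let $\chi$ rise linearly from 0 to 1 as the distance from the tiles that are not seams goes from 1 to 2. On a seam, use the field $(1-\chi)v^{i(Q)}+\chi u$. Near any point with $\chi<1$ only one copy is involved, and the energies of the other tiles are unchanged.

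The interpolation affects $O(W)$ blocks of each seam. Commuting $\chi$ with $\mathcal L_1$ or $\mathcal L_2$ gives terms bounded by $C\ell^{-1}|v-u|$ at nearby sites. Since $\delta\ell\ge1$, their contribution to $w$ is at most $C|v-u|^2$. By Eq. (S2), these blocks cost at most $CW+CE(Q^+)$.

On a regular seam, Eq. (S3) makes each of these blocks cost at most $1/W$, apart from $O(1)$ blocks near the corners. If $E(Q^+)>\eta_1$, then $CW\le C_WE(Q^+)$. This proves Eq. (S9).

Finally, add independent uniform noise in $[-\delta^2,\delta^2]$ at the seam sites. Its mean energy and its entropy term cost $o(1)c_Q$ per seam. We absorb such errors by enlarging $C_0$ and $C_W$.

**Entropy of the patchwork.** Conditioning on all the $Z^i$ can only lower the entropy. After this conditioning the copies remain independent, and each supplies a known set of sites outside the seams. By the chain rule, the entropy on any such set is at least the sum of $h_{\mathbf x}(Z^i)$ over it. The added noise bounds the entropy of the seams from below.

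The copy used at $Q$ has the stationary law conditioned on $Q\in K_a$. On the seams we may add $\varphi_Q$ to the upper bound, since $\varphi_Q\ge-o(1)$. The minimality of $\mathcal F_*$ then gives

$$\mathcal F_*\le\sum_Q\langle\varphi_Q\mid Q\in K_a\rangle+\Big\langle\sum_{\rm seams}c_Q\Big\rangle. \tag{S10}$$

**Counting seams.** Suppose that

$$\langle c_Q\mid Q\in K_a\rangle\le2C_0\ln W. \tag{S11}$$

If a seam $Q$ has a neighbor using a later copy, then $Q\in\partial R\cap K_a$ in its own copy. Since $\sum_i(1-p_a)^{i-1}=1/p_a$, these seams cost at most $p_a^{-1}\langle\sum_{\partial R\cap K_a}c_Q\rangle$ in total.

Otherwise, a neighbor $Q'$ uses an earlier copy, in which $Q'\in\partial R\cap K_a$. The mean number of such pairs is at most $8p_a^{-1}\langle|\partial R\cap K_a|\rangle$. The copy used at $Q$ is drawn from later, independent copies, so Eq. (S11) bounds its mean cost.

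Since $c_Q\ge C_0\ln W$, Eq. (S10) becomes

$$\Big\langle\sum_{Q\in K_a}(\varphi_Q-f_*)\Big\rangle\ge-17\Big\langle\sum_{Q\in\partial R\cap K_a}c_Q\Big\rangle. \tag{S12}$$

No error proportional to the area of $K_a$ appears. For this reason the free energies of the individual phases never have to be computed.

### E. The contour bound

Assume $m>0$, since otherwise there is nothing to prove.

**Choosing the radius.** Let $Y_r$ be the set of blocks within distance $r$ of $\Gamma$. Marked contours are connected and have size at least $N$. A maximal $N$-separated subset of $\Gamma$ therefore has at most $C|\Gamma|/N$ points. Consequently,

$$\langle|Y_r|\rangle\le Cmr^2/N\qquad(r\ge N). \tag{S13}$$

Given a small $b>0$, let $i\ge1$ be the first index for which

$$\langle E(Y_{5(i+1)N})\rangle\le(1+b)\langle E(Y_{5iN})\rangle.$$

It exists because the torus is finite. Put $\Phi=\langle E(Y_{5iN})\rangle$. Then

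$$\Phi\ge(1+b)^{i-1}\eta_0m/9,\qquad\text{so}\qquad i^2m\le C_b\Phi. \tag{S14}$$

The shell $\Sigma=Y_{5(i+1)N}\setminus Y_{5iN}$ has mean energy at most $b\Phi$.

Consider the $N/W$ radii $r$ that are multiples of $W$ in $[(5i+2)N,(5i+3)N)$. Their sets $\partial R$ are disjoint, and their enlarged tiles lie in $\Sigma$. Their central blocks lie in $\Sigma_0=Y_{(5i+3)N}\setminus Y_{(5i+2)N}$.

We next count the shadowed blocks of $\Sigma_0$. A contour of size $n<N$ that shadows one of them lies in $\Sigma$, together with its neighbors. It shadows at most $9Nn$ blocks. Such contours therefore contribute at most $CNb\Phi$ on average.

A contour of size $n\ge N$ that shadows one of them meets $Y_{9in}$. By Eqs. (S5) and (S13), these contours contribute at most $Cmi^2\sum_nn^4e^{-n}\le Cmi^2$.

By translation invariance, restricting the count to central blocks divides its mean by $W^2$. Summing Eq. (S9) over the $N/W$ radii, we find one radius for which

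$$\Big\langle\sum_{\partial R}c_Q\Big\rangle\le\Phi\left[Cb+C_b\frac{\ln W}W+\frac{C_b+4WC_W}N\right]\le\frac\Phi{100}. \tag{S15}$$

The last inequality holds on choosing $b$ small, then $W$ large, then $N$ large. For this radius we also have $\langle E(R)\rangle\ge\Phi$ and $\langle|R|\rangle\le C_bN\Phi$.

**Checking Eq. (S11).** Let $\rho_a$ be the probability that a given block has label $a$. Suppose that

$$p_a\ge\rho_a/2>0,\qquad\langle E(B)\,\mathbf 1[B\text{ has label }a]\rangle\le\beta\rho_a. \tag{S16}$$

Apply Eq. (S5) to the set of blocks with label $a$, and use the energy bound for contours smaller than $N$. A block then has label $a$ and is shadowed with probability at most

$$\rho_a\Big(\sum_{n\ge N}9n^2e^{-n}+81N\beta/\eta_0\Big).$$

Also, $\langle E(Q^+)\mid Q\in K_a\rangle\le2(W+2)^2\beta$. Taking $N$ large and then $\beta$ small gives Eq. (S11), and hence Eq. (S12).

If the first condition in Eq. (S16) fails, then $\langle|K_a|\rangle\le\langle|R|\rangle$. If the second fails, then $\beta\langle|K_a|\rangle\le\langle E(K_a)+E(R)\rangle$. In either case, Eq. (S8) gives

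$$\Big\langle\sum_{K_a}(\varphi_Q-f_*)\Big\rangle\ge-o(1)\langle|R|+E(R)\rangle. \tag{S17}$$

**Proof of Eq. (11).** In Eq. (S7), use Eq. (S8) on $R$, and use Eq. (S12) or (S17) on each $K_a$. With Eqs. (S14) and (S15), this gives

$$\tau H(Z)\ge\left[\tfrac12-o(1)\right]\langle E(R)\rangle-o(1)\langle|R|\rangle-0.17\,\Phi\ \ge\ \frac\Phi4\ \ge\ \frac{\eta_0m}{36}.$$

Compare with Eq. (S6), where $c=\eta_0/100$. We obtain $m\le C\tau(M^2e^{-cn_0/\tau}+1)$. Since $\tau=o(1)$ and every contour of size at least $n_0$ is marked, Eq. (11) follows.

**Proof of Result 1.** Choose $\eta_0$ so that good blocks have the accuracy $\eta$ required in Result 1. By Eq. (11), the probability that some contour has size at least $\sqrt M$ tends to zero as $L\to\infty$.

When there is no such contour, apply the path argument of Supplement C with no contour marked. All unshadowed blocks are then joined by paths of good blocks, and they share one class. By Eqs. (S4) and (11), the mean fraction of blocks shadowed by contours smaller than $\sqrt M$ is at most

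$$\frac{81N}{\eta_0}\langle E(B)\rangle+\sum_{N\le n<\sqrt M}9n\left(e^{-cn/\tau}+M^{-2}\right)=o(1).$$

Markov's inequality completes the proof.
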